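\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\tr}{\operatorname{tr}}

\title[Ellipses as minimisers: a proof by projection]
{Ellipses as the minimisers of perturbed Coulomb energies:\\ a proof by projection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper we give a short proof of a theorem of Mateu, Mora, Rondi, Scardia and Verdera: after a small, even, zero-homogeneous perturbation of the kernel, the planar Coulomb energy with quadratic confinement is uniquely minimised by the uniform measure on an ellipse. The interaction energy of any measure is an average of the logarithmic energies of its projections on lines. For given second moments, an ellipse minimises all of these at once. Existence, uniqueness and the shape of the minimiser then follow from one inequality, without Euler-Lagrange conditions. A separate elementary argument covers the higher-dimensional version of the theorem.
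\end{abstract}

\maketitle

\section{Introduction and statement of the main result}

The minimisers of a nonlocal energy describe how a large system of interacting particles arranges itself, and they can rarely be computed. Anisotropic perturbations of the Coulomb energy are an exception. In this paper we show that, in the plane, this is a consequence of an inequality for measures on the real line.

We identify $\R^2$ with $\C$. For a probability measure $\mu\in\mathcal P(\R^2)$ let
\begin{equation}\label{energy}
I^\kappa(\mu)=\iint W^\kappa(z-w)\,d\mu(z)\,d\mu(w)+\int|z|^2\,d\mu(z),
\end{equation}
where
$$
W^\kappa(z)=-\log|z|+\kappa(z)\quad\text{for }z\ne0,\qquad W^\kappa(0)=+\infty,
$$
and $\kappa$ is real-valued, even and homogeneous of degree $0$. For $\kappa=0$ the minimiser is the uniform measure on the unit disc \cite{ST}.

\subsection{Motivation}
The kernels $\kappa(x+iy)=\alpha x^2/(x^2+y^2)$ come from the theory of dislocations. The minimiser is a semicircle law on a line for $\alpha=1$ \cite{MRS}, and is uniform on an ellipse for $|\alpha|<1$ \cite{CMMRSV,short}. Mateu, Mora, Rondi, Scardia and Verdera \cite[Theorem~1.1]{MMRSV} proved that it is uniform on an ellipse for every $\kappa$ that is small enough in $C^3$ on the unit circle. Their proof uses H\"older estimates for Calder\'on-Zygmund operators, the Implicit Function Theorem for a degenerate system, and a perturbation argument outside the ellipse.

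Two later proofs replace smallness by positivity of the Fourier transform $\widehat{W^\kappa}$ off the origin. Carrillo and Shu \cite{CS} write anisotropic Riesz kernels as superpositions of one-dimensional kernels, compute the potential of a candidate measure by projection, and obtain the logarithmic case as a limit. Mora \cite{Mora}, following \cite{3D}, computes the potential of an ellipse by Fourier inversion and Bessel functions.

These three proofs have the same outline. A compactly supported minimiser is found by the direct method. The energy is shown to be strictly convex, through a Plancherel formula for singular kernels and measures. Finally, the Euler-Lagrange conditions are verified for a suitable ellipse. Our aim is a proof that needs none of these three steps.

\subsection{Main result}
For $a,b>0$ and $\varphi\in[0,2\pi)$ we write
$$
E(a,b,\varphi)=\big\{e^{i\varphi}(ax+iby):\ x^2+y^2\le1\big\},
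$$
and $\mu_E=\chi_E/|E|$ denotes the uniform probability measure on a set $E$.

\begin{theorem}\label{main}
Let $\kappa$ be real-valued, even, homogeneous of degree $0$ and of class $C^2$ off the origin. Suppose that, in the operator norm,
\begin{equation}\label{small}
|\nabla^2\kappa(z)|\le1\quad\text{for }|z|=1.
\end{equation}
Then there is $E=E(a,b,\varphi)$ such that $\mu_E$ is the unique minimiser of $I^\kappa$ on $\mathcal P(\R^2)$.
\end{theorem}

This contains \cite[Theorem~1.1]{MMRSV}, which assumes $|\nabla^j\kappa|\le\ep_0$ on the unit circle for $0\le j\le3$, with an unspecified $\ep_0>0$.

The idea is to \emph{compare an arbitrary measure with the ellipse having the same second moments}. Up to a constant, the interaction energy of $\mu$ is a weighted average of the logarithmic energies of its projections on lines. On a line, the semicircle law has the least logarithmic energy for a given second moment. Every projection of a uniform ellipse is a semicircle law, so the ellipse is optimal in all directions simultaneously. It only remains to minimise an explicit function of the second moments.

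The two lemmas we use are known, and we prove both in full. The decomposition of the kernel (Lemma~\ref{lem:kernel}) and the idea of projecting the candidate ellipse are due to Carrillo and Shu \cite{CS}. The extremal property of the semicircle law (Lemma~\ref{lem:line}) is classical, see \cite{HP}. Our proof of it follows the transport argument of Popescu \cite{P} and Ledoux and Popescu \cite{LP}. A finite-dimensional minimisation also appears in \cite{3D,Mora}, where it serves to solve the first Euler-Lagrange condition. Our contribution is to apply the decomposition to the energy of every competitor, at fixed second moments. No compactness or convexity in the space of measures is then needed, and no planar potential has to be computed.

\begin{remark}[Large perturbations]
Condition \eqref{small} is used only to show that the weight $\Psi$ in Lemma~\ref{lem:kernel} is continuous and positive. By the formula for $\widehat{W^\kappa}$ in \cite[Section~3.2]{MMRSV}, $\Psi$ is a positive multiple of the restriction of $\widehat{W^\kappa}$ to the unit circle. So the same proof gives the result of \cite{CS,Mora} for smooth kernels with $\widehat{W^\kappa}>0$ off the origin.
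\end{remark}

\subsection{Structure of the paper}
Section~\ref{sec:prelim} contains the two lemmas, and Section~\ref{sec:proof} completes the proof of Theorem~\ref{main}. Section~\ref{sec:high} is independent of them and treats the companion result \cite[Theorem~5.1]{MMRSV} in dimension $d\ge3$.

\section{Notation and preliminary results}\label{sec:prelim}

We write $\langle\cdot,\cdot\rangle$ for the real scalar product and set $-\log0=+\infty$.

\subsection{The kernel as an average of one-dimensional kernels}

\begin{lemma}\label{lem:kernel}
Let $\kappa$ be as in Theorem~\ref{main}. There are $c\in\R$ and a continuous $\Psi\colon[0,\pi]\to(0,\infty)$ with integral $1$ such that
\begin{equation}\label{decomp}
W^\kappa(z)=c-\int_0^\pi\log|\langle z,e^{i\theta}\rangle|\,\Psi(\theta)\,d\theta\quad\text{for all }z\in\C.
\end{equation}
\end{lemma}

\begin{proof}
Expand the $\pi$-periodic function $k(t)=\kappa(e^{it})$ as $\sum_{n\in\mathbb Z}c_ne^{2int}$, and put
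$$
\Psi(\theta)=\frac1\pi\Big(1+\sum_{n\ne0}(-1)^n\,2|n|\,c_ne^{2in\theta}\Big).
$$
The radial derivative of $\kappa$ vanishes, so $k''(t)=\langle\nabla^2\kappa(e^{it})\,ie^{it},ie^{it}\rangle$ and $|k''|\le1$. By the Cauchy-Schwarz inequality and Parseval's identity,
$$
\sum_{n\ne0}2|n||c_n|\le\Big(\sum_{n\ne0}\frac1{4n^2}\Big)^{1/2}\Big(\frac1\pi\int_0^\pi|k''|^2\,dt\Big)^{1/2}\le\frac{\pi}{\sqrt{12}}<1.
$$
Hence $\Psi$ is continuous and positive, with integral $1$. The Fourier series of $-\log|2\cos t|=-\log|1+e^{2it}|$ is $\sum_{n\ne0}\frac{(-1)^n}{2|n|}e^{2int}$, and therefore
$$
-\int_0^\pi\log|2\cos(t-\theta)|\,\Psi(\theta)\,d\theta=\sum_{n\ne0}c_ne^{2int}=k(t)-c_0.
$$
This gives \eqref{decomp} at $z=|z|e^{it}\ne0$, with $c=c_0-\log2$. At $z=0$ both sides are $+\infty$.
\end{proof}

\subsection{The semicircle law}
Let $\sigma$ be the probability measure with density $\frac1{2\pi}\sqrt{4-t^2}$ on $(-2,2)$. Its second moment is $1$. For $m>0$ let $\sigma_m$ be its image under $t\mapsto\sqrt m\,t$. For $\nu\in\mathcal P(\R)$ with finite second moment we set
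$$
L(\nu)=-\iint\log|s-t|\,d\nu(s)\,d\nu(t)\in(-\infty,+\infty].
$$
The number $L(\sigma)$ is finite, and we will not need its value.

\begin{lemma}\label{lem:line}
If $\nu\in\mathcal P(\R)$ and $m=\int t^2\,d\nu(t)\in(0,\infty)$, then
$$
L(\nu)\ge L(\sigma)-\tfrac12\log m,
$$
with equality if and only if $\nu=\sigma_m$.
\end{lemma}

\begin{proof}
By scaling we may take $m=1$. Let $T\colon(-2,2)\to\R$ be a nondecreasing map carrying $\sigma$ to $\nu$, and let $q(s,t)=\frac{T(s)-T(t)}{s-t}\ge0$. We check below that
\begin{equation}\label{hilbert}
\iint q\,d\sigma\,d\sigma=\int sT(s)\,d\sigma(s).
\end{equation}
Since $-\log q\ge1-q$, it follows that
$$
L(\nu)-L(\sigma)=-\iint\log q\,d\sigma\,d\sigma\ge1-\int sT(s)\,d\sigma(s)=\frac12\int(T(s)-s)^2\,d\sigma(s),
$$
which proves both the inequality and the equality case.

To check \eqref{hilbert}, let $|s|<2$ and $\ep>0$, and write $s+i\ep=u+1/u$ with $|u|<1$. The substitution $t=2\cos\theta$ gives
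$$
\int\frac{d\sigma(t)}{s+i\ep-t}=\frac2\pi\int_0^\pi\frac{u\sin^2\theta\,d\theta}{1-2u\cos\theta+u^2}=\frac2\pi\int_0^\pi\sin\theta\sum_{n\ge1}u^n\sin n\theta\,d\theta=u.
$$
The real part $H_\ep(s)$ of this integral is thus bounded by $1$ in absolute value. It tends to $s/2$ as $\ep\to0$, because both solutions of $u+1/u=s$ have real part $s/2$. By symmetry,
$$
\iint q(s,t)\,\frac{(s-t)^2}{(s-t)^2+\ep^2}\,d\sigma(s)\,d\sigma(t)=2\int T H_\ep\,d\sigma.
$$
Letting $\ep\to0$, with monotone convergence on the left and dominated convergence on the right, we obtain \eqref{hilbert}.
\end{proof}

\section{Existence, uniqueness and shape of the minimiser}\label{sec:proof}

In this section we prove Theorem~\ref{main}. As in \cite{MMRSV}, the energy \eqref{energy} is understood as the double integral of $W^\kappa(z-w)+\frac12(|z|^2+|w|^2)$. This function is bounded below by $\frac14(|z|^2+|w|^2)$ minus a constant. Hence $I^\kappa(\mu)=+\infty$ if $\mu$ has infinite second moment. Since also $I^\kappa(\delta_0)=+\infty$, we need only consider measures for which
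$$
\tau:=\int|z|^2\,d\mu(z)\in(0,\infty).
$$
For these we set $\zeta:=\frac1\tau\int z^2\,d\mu(z)\in\C$, so that $|\zeta|\le1$.

\subsection{A lower bound in terms of the second moments}
Let $\mu^\theta\in\mathcal P(\R)$ be the image of $\mu$ under $z\mapsto\langle z,e^{i\theta}\rangle$. As $2\langle z,e^{i\theta}\rangle^2=|z|^2+\langle z^2,e^{2i\theta}\rangle$, its second moment is
\begin{equation}\label{moment}
m(\theta)=\frac\tau2\big(1+\langle\zeta,e^{2i\theta}\rangle\big),
\end{equation}
which vanishes for at most one $\theta\in[0,\pi)$. By Lemma~\ref{lem:kernel},
$$
I^\kappa(\mu)=c+\tau+\int_0^\pi L(\mu^\theta)\,\Psi(\theta)\,d\theta.
$$
The exchange of integrals is justified by the bound $-\log|\langle z-w,e^{i\theta}\rangle|\ge-|z|-|w|$ and Tonelli's Theorem. Applying Lemma~\ref{lem:line} to each $\mu^\theta$ we get
\begin{equation}\label{key}
I^\kappa(\mu)\ge C+\big(\tau-\tfrac12\log\tau\big)+G(\zeta),
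\end{equation}
where $C=c+L(\sigma)+\frac12\log2$ and
$$
G(\zeta)=-\frac12\int_0^\pi\log\big(1+\langle\zeta,e^{2i\theta}\rangle\big)\,\Psi(\theta)\,d\theta.
$$
Since $\Psi>0$, for $|\zeta|<1$ equality holds in \eqref{key} if and only if $\mu^\theta=\sigma_{m(\theta)}$ for almost every $\theta$.

\subsection{Minimising the lower bound}
The function $\tau-\frac12\log\tau$ has its only minimum at $\tau=\frac12$. The function $G$ is convex on the closed unit disc and, by Fatou's Lemma, lower semicontinuous. So it attains its minimum at some $\zeta_*$. If $|\zeta|=1$, then $1+\langle\zeta,e^{2i\theta}\rangle$ has a double zero, and Fatou's Lemma gives
$$
\frac{d}{dr}G(r\zeta)=\frac1{2r}\bigg(\int_0^\pi\frac{\Psi(\theta)\,d\theta}{1+r\langle\zeta,e^{2i\theta}\rangle}-1\bigg)\to+\infty\quad\text{as }r\uparrow1.
$$
By convexity $G(\zeta)>G(r\zeta)$ for $r<1$ close to $1$. Hence $|\zeta_*|<1$. The minimum point is unique, since $G$ is strictly convex in the open disc.

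\subsection{The case of equality}
Write $\zeta_*=\rho e^{2i\varphi}$ with $0\le\rho<1$, and let
$$
E=E(a,b,\varphi),\qquad a=\sqrt{1+\rho},\quad b=\sqrt{1-\rho}.
$$
For $v\ne0$, the map $w\mapsto\langle w,v\rangle$ carries the uniform measure on the unit disc to the measure with density $\frac2{\pi|v|^2}\sqrt{|v|^2-t^2}$, that is, to $\sigma_{|v|^2/4}$. The set $E$ is a linear image of the disc. So each $\mu_E^\theta$ is a semicircle law, with second moment
$$
\tfrac14\big(a^2\cos^2(\theta-\varphi)+b^2\sin^2(\theta-\varphi)\big)=\tfrac14\big(1+\langle\zeta_*,e^{2i\theta}\rangle\big).
$$
Comparing with \eqref{moment}, we see that $\mu_E$ has $(\tau,\zeta)=(\frac12,\zeta_*)$. It gives equality in \eqref{key} and minimises the right-hand side, so it minimises $I^\kappa$.

Any minimiser $\mu$ must then have $(\tau,\zeta)=(\frac12,\zeta_*)$ and give equality in \eqref{key}. Thus $\mu^\theta=\mu_E^\theta$ for almost every $\theta$. We conclude with the Cram\'er-Wold argument. Since $\widehat\mu(re^{i\theta})=\widehat{\mu^\theta}(r)$, the continuous functions $\widehat\mu$ and $\widehat{\mu_E}$ agree on almost every line through the origin, hence everywhere. Therefore $\mu=\mu_E$, and Theorem~\ref{main} is proved.\qed

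\begin{remark}[The dislocation kernels]
For $\kappa=\alpha x^2/|z|^2$ with $|\alpha|<1$, formula \eqref{decomp} holds with $\Psi(\theta)=\frac1\pi(1-\alpha\cos2\theta)>0$. Then $\nabla G(-\alpha)=-\frac1{2\pi}\int_0^\pi e^{2i\theta}\,d\theta=0$, so $\zeta_*=-\alpha$. This recovers the ellipse of \cite{CMMRSV}, with horizontal semi-axis $\sqrt{1-\alpha}$ and vertical semi-axis $\sqrt{1+\alpha}$.
\end{remark}

\section{The higher-dimensional case}\label{sec:high}

For $d\ge3$ define $I^\kappa$ on $\mathcal P(\R^d)$ by \eqref{energy}, with $W^\kappa(x)=|x|^{2-d}+\kappa(x)$ and $W^\kappa(0)=+\infty$. We say that $\widehat{W^\kappa}>0$ off the origin if it is given there by a positive function or, more generally, by a nonnegative measure with full support. The next statement contains \cite[Theorem~5.1]{MMRSV}, where $\kappa$ is small in $C^3$ and even in each variable. For $d\le7$, results without smallness are proved in \cite{3D,FMMRSV}.

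\begin{theorem}\label{high}
For each $d\ge3$ there is $\ep_0>0$ with the following property. Let $\kappa$ be real-valued, even, homogeneous of degree $2-d$ and of class $C^2$ off the origin. Suppose that $|\nabla^j\kappa|\le\ep_0$ on the unit sphere for $j=0,1,2$, and that $\widehat{W^\kappa}>0$ off the origin. Then the unique minimiser of $I^\kappa$ is $\mu_E$, for a solid ellipsoid $E$ centred at the origin. If $\kappa$ is even in each variable, the coordinate axes are axes of $E$.
\end{theorem}

Here we keep the usual outline, including the use of the Implicit Function Theorem from \cite{MMRSV}. The simplification is the next lemma, which replaces the singular integral estimates and the approximation argument. The use of polar coordinates is classical at interior points, and appears also in \cite{MMRSV}. We observe that it gives the exterior inequality too.

\subsection{The potential of a ball}
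Let $B$ be the closed unit ball, $S=\partial B$, and $d\omega$ the uniform probability measure on $S$.

\begin{lemma}\label{lem:ball}
Let $K$ be even, homogeneous of degree $2-d$ and of class $C^2$ off the origin. Suppose that its second derivatives along unit-speed great circles of $S$ are at most $\min_SK$ in absolute value. Then
$$
(K\star\mu_B)(x)\ge\frac d2\int_SK(\omega)\big(1-|x|^2+2\langle x,\omega\rangle^2\big)\,d\omega\quad\text{for }x\in\R^d,
$$
with equality for $x\in B$.
\end{lemma}

\begin{proof}
Put $p=\langle x,\omega\rangle$ and $D=1-|x|^2+p^2$, so that $x+t\omega\in B$ exactly when $(t+p)^2\le D$. Polar coordinates centred at $x$ and the evenness of $K$ give
$$
(K\star\mu_B)(x)=\frac d2\int_SK\ell\,d\omega,\qquad\ell=\int_{\{(t+p)^2\le D\}}|t|\,dt.
$$
If $|x|\le1$, the last interval contains $0$ and $\ell=p^2+D$. This is the stated equality.

If $R=|x|>1$, then $\ell=2|p|\sqrt{D_+}$. Write $\omega=(\sin\phi)\,x/R+(\cos\phi)\,\eta$, where $\eta$ is a unit vector orthogonal to $x$, and let $k(\phi)$ be the average of $K(\omega)$ over $\eta$. The function $k$ is even, because $K$ is. We have $p=R\sin\phi$ and $D=1-R^2\cos^2\phi$, and we must show that
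$$
\int_0^{\pi/2}hf\,d\phi\ge0,\qquad\text{where}\quad h=\ell-p^2-D,\quad f=k(\phi)\cos^{d-2}\phi.
$$
On the initial interval where $D\le0$, the function $h=R^2\cos2\phi-1$ decreases from a positive value. Afterwards $h=-(p-\sqrt D)^2\le0$. So $h\ge0$ up to some $\phi_0$, and $h\le0$ beyond it. The substitution $v=R\cos\phi$ in the integral of $\ell$ gives
$$
\int_0^{\pi/2}h\,d\phi=2\int_0^1\sqrt{1-v^2}\,dv-\frac\pi2=0.
$$
Finally $k'(0)=0$, so $k'(\phi)\le\phi\min_SK\le(d-2)k(\phi)\tan\phi$ on $[0,\pi/2)$. Thus $f$ is nonincreasing, and $\int hf=\int h\,(f-f(\phi_0))\ge0$.
\end{proof}

\subsection{The choice of the ellipsoid}
For a symmetric positive definite matrix $A$ let
$$
\Phi(A,\kappa)=A^2-d\int_SW^\kappa(A\omega)\,(\Id-2\,\omega\otimes\omega)\,d\omega.
$$
Both $\Phi$ and $\partial_A\Phi$ are continuous when the kernels $\kappa$ carry the $C^2(S)$-norm. With $r=(d-2)^{1/d}$ we have $\Phi(r\Id,0)=0$. For symmetric $M$, the identity $\int_S\langle M\omega,\omega\rangle\,\omega\otimes\omega\,d\omega=\frac{2M+(\tr M)\Id}{d(d+2)}$ gives
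$$
\partial_A\Phi(r\Id,0)M=\frac{rd}{d+2}\big(2M+(\tr M)\Id\big),
$$
which is an invertible map of $M$. Hence, for small $\kappa$, the equation $\Phi(A,\kappa)=0$ has a solution $A$ that tends to $r\Id$ as $\kappa\to0$.

The kernel $K=W^\kappa\circ A$ then tends to the constant $r^{2-d}$ in $C^2(S)$, so Lemma~\ref{lem:ball} applies to it if $\ep_0$ is small. Set $E=A(B)$ and $P=W^\kappa\star\mu_E+\frac12|\cdot|^2$. Since $P(Ax)=(K\star\mu_B)(x)+\frac12|Ax|^2$, the lemma and the equation $\Phi(A,\kappa)=0$ yield
\begin{equation}\label{EL}
P\ge\frac d2\int_SK\,d\omega\quad\text{in }\R^d,\qquad\text{with equality in }E.
\end{equation}

\subsection{Minimality and uniqueness}
We may take $\ep_0\le\frac12$, so that $\frac12|x|^{2-d}\le W^\kappa(x)\le\frac32|x|^{2-d}$. Let $I^\kappa(\mu)<\infty$ and $\nu=\mu-\mu_E$. Since $W^\kappa\star\mu_E$ is bounded, $W^\kappa(x-y)$ is integrable for $|\nu|\otimes|\nu|$. By \eqref{EL},
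$$
I^\kappa(\mu)-I^\kappa(\mu_E)=Q+2\int P\,d\nu\ge Q,\qquad Q:=\iint W^\kappa(x-y)\,d\nu(x)\,d\nu(y).
$$

It remains to recall why $Q>0$ for $\nu\neq0$. The distribution $\widehat{W^\kappa}$ is homogeneous of degree $-2$. Cutting off a test function at scale $\ep$ around the origin therefore changes its pairing with $\widehat{W^\kappa}$ by $O(\ep^{d-2})$. It follows that $\widehat{W^\kappa}$ is a nonnegative tempered measure on all of $\R^d$. If $g_\ep$ is the Gaussian with $\widehat{g_\ep}(\xi)=\int e^{-i\langle x,\xi\rangle}g_\ep(x)\,dx=e^{-\ep|\xi|^2}$, Fourier inversion gives
$$
\iint(W^\kappa\star g_\ep)(x-y)\,d\nu(x)\,d\nu(y)=(2\pi)^{-d}\int e^{-\ep|\xi|^2}|\widehat\nu(\xi)|^2\,d\widehat{W^\kappa}(\xi).
$$
As $|x|^{2-d}$ is superharmonic, $0\le W^\kappa\star g_\ep\le3W^\kappa$. Moreover $W^\kappa\star g_\ep\to W^\kappa$ off the origin as $\ep\to0$. By dominated and monotone convergence, $Q=(2\pi)^{-d}\int|\widehat\nu|^2\,d\widehat{W^\kappa}$, which is positive unless $\nu=0$.

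So $\mu_E$ is the unique minimiser. If $\kappa$ is even in each variable, uniqueness makes $E$ invariant under the coordinate reflections. This proves Theorem~\ref{high}.\qed

\end{document}
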